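# A Dirichlet-to-Neumann operator with bounded nodal count

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a smooth compact Riemannian manifold with connected boundary such that every nonconstant eigenfunction of its Dirichlet-to-Neumann operator has exactly two nodal domains on the boundary. The boundary also carries an elliptic differential operator of order six with the same property. Hoffmann-Ostenhof's question, whether nodal counts must be unbounded, thus has a negative answer for both kinds of operators. The question for the Laplacian itself is not settled here.

## 1. Introduction

T. Hoffmann-Ostenhof (2012) asked whether the Laplacian always has a sequence of eigenfunctions whose numbers of nodal domains tend to infinity. The question makes sense for every self-adjoint elliptic operator on a closed manifold. We answer it for Dirichlet-to-Neumann operators, and for differential operators of unrestricted order.

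Let $\Omega$ be a smooth compact connected Riemannian manifold with boundary $\Sigma$. The Dirichlet-to-Neumann operator $\Lambda$ maps a function on $\Sigma$ to the outward normal derivative of its harmonic extension. Its eigenvalues are the Steklov eigenvalues of $\Omega$. The nodal domains of a real eigenfunction $\varphi$ of $\Lambda$ are the components of $\{\varphi\ne0\}$ *in the closed manifold $\Sigma$*.

THEOREM 1. *There is a closed connected flat manifold $\Sigma$ of dimension $24$ which is the boundary of a smooth compact Riemannian manifold $\Omega$ with the following properties. All eigenvalues of $\Lambda$ are simple, and every nonconstant eigenfunction of $\Lambda$ has exactly two nodal domains in $\Sigma$.*

THEOREM 2. *On the same manifold $\Sigma$ there is a self-adjoint elliptic differential operator of order six, with real analytic coefficients arbitrarily close to those of $(-\Delta)^3$, such that every nonconstant real eigenfunction has exactly two nodal domains.*

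Our metric agrees with a product metric to infinite order at $\Sigma$, so $\Lambda$ differs from $\sqrt{-\Delta}$ by a smoothing operator (Lee and Uhlmann (1989)). Nevertheless, we fall short of the original question. The Laplacian of $\Sigma$ has large eigenspaces, and we control only some of their elements.

*Problem* 1. Is the nodal count of Laplace eigenfunctions bounded for a generic flat metric on $\Sigma$?

Stern (1925) and Lewy (1977) found sequences of Laplace eigenfunctions with two or three nodal domains. The work closest to ours is that of Jung and Zelditch (2020). They proved that for generic Kaluza–Klein metrics on nontrivial circle bundles over surfaces, every eigenfunction which is not invariant under the circle action has two nodal domains. They also found an eigenbasis of the flat $3$-torus whose nonconstant members have two nodal domains. The first result leaves out the eigenfunctions of the base. In the second, other eigenfunctions of the torus have arbitrarily many nodal domains. Theorems 1 and 2 have no exceptional eigenfunctions and involve no choice of basis.

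Nodal counts for $\Lambda$ are discussed by Girouard and Polterovich (2017) and by Hassannezhad and Sher (2021). Enciso, Pistoia and Provenzano (2024) showed that they obey no Courant-type upper bound when $\dim\Omega\ge3$. Theorem 1 concerns the opposite extreme.

## 2. Construction of the manifold

We first describe the idea. On a torus, the wave $\cos(nk\cdot x)$ has at least $2n$ nodal domains. We divide a torus by a group of symmetries of order five, so that waves can occur only in symmetric packets. The positive set of such a packet is connected even in the universal cover, so its frequency does not affect its nodal count. It remains to keep different packets from mixing. For this we place thin, rapidly oscillating layers under the boundary. A packet of frequency $\mu$ hardly feels layers much deeper than $1/\mu$. The layers that it does feel are too fine to mix it with other packets, but they shift the eigenvalues of different packets by different amounts.

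Let $W=\{\theta\in\mathbf R^{\mathbf Z_5}:\sum_a\theta_a=0\}$ and $T_0=W/(W\cap2\pi\mathbf Z^5)$. Let $R$ be the cyclic shift of coordinates. The point $\omega=\frac{2\pi}5(1,1,1,1,-4)$ of $T_0$ has order five and is fixed by $R$. Put $G=\mathbf Z_5^2$, choose pairwise nonproportional linear forms $\ell_1,\dots,\ell_6:G\to\mathbf Z_5$, and set $\ell_7=\ell_1$. The group $G$ acts isometrically on $T=T_0^6$ by

$$(gx)_r=R^{\ell_r(g)}x_r+\ell_{r+1}(g)\,\omega,\qquad r=1,\dots,6.$$

If $g\neq0$ then $\ell_r(g)=0$ for exactly one $r$, and $g$ is a nontrivial translation of that factor. So the action is free, and $\Sigma=T/G$ is a flat manifold. Flat manifolds of this type were studied by Hiller and Sah (1986). Since $\Sigma$ is covered by a torus with odd degree, its Stiefel–Whitney numbers vanish. By Thom (1954), it bounds a compact connected manifold $\Omega$.

Let $\Gamma\subset W^6$ be the lattice of frequencies of $T$. We have $5k\cdot k'\in\mathbf Z$ for $k,k'\in\Gamma$, and $|k|>1/2$ for $k\ne0$. Write $R_g$ for the linear part of $g$. For $k\in\Gamma\setminus\{0\}$, define the *class* of $k$ and the associated functions by

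$$O=O(k)=\{\pm R_gk:g\in G\},\qquad Z_k(x)=\sum_{g\in G}e^{ik\cdot gx},\qquad E_O=\{\operatorname{Re}(cZ_k):c\in\mathbf C\}.$$

The space $E_O$ depends only on $O$. As $|G|$ is odd, $R_gk\ne-k$, so $E_O$ is either zero or two-dimensional. From now on we consider only classes with $E_O\neq0$, and we fix a representative $k_O$ of each. Nonzero elements of $E_O$ will be called *symmetric waves*. Let $D=\sqrt{-\Delta}$ on $\Sigma$. Its eigenspace $E_\mu$ for an eigenvalue $\mu>0$ is the orthogonal sum of the $E_O$ with $|k_O|=\mu$.

We now define the metric. Let $j_0$ be a large integer. Constants $c,C>0$ will not depend on $j_0$. Fix a basis $u_1,\dots,u_{24}$ of $\Gamma$, and put for $n\ge j_0$

$$\varepsilon_n=e^{-n^2},\qquad q_n=\sum_{m=1}^{24}4^{nm}u_m,\qquad N_n=5\cdot2^{2000n},\qquad Q_n=N_nq_n.$$

The lengths $|Q_n|$ are strictly increasing. If $0<|k|\le 2^{n+1}$, the integers $5k\cdot u_m$ are $O(2^n)$ and not all zero. Hence

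$$k\cdot q_n\ne0\quad\text{for } k\in\Gamma,\ 0<|k|\le2^{n+1}.\tag{1}$$

In particular all six components of $q_n$ are nonzero, and $O(Q_n)$ has $50$ elements. Since $5$ divides $N_n$, we have $\operatorname{Re}Z_{Q_n}=\frac12\sum_{Q\in O(Q_n)}e^{iQ\cdot x}$.

Fix a nonzero smooth function $\chi\geq0$ with support in $(1,2)$, and let

$$b(x,t)=\sum_{n\ge j_0}\chi(2^nt)\Big(\varepsilon_n\sqrt{s_n}\operatorname{Re}Z_{Q_n}(x)+\varepsilon_n^{5/2}p_n(x)\Big),\qquad p_n=\sum_{|k_O|\le4^n}\operatorname{Re}(z_{n,O}Z_{k_O}).\tag{2}$$

The parameters $s_n\in[1,2]$ and $z_{n,O}\in\mathbf C$, $|z_{n,O}|\le1$, will be chosen in Section 5. We call the $n$th term of (2) the $n$th *layer*. Each of its derivatives is bounded by $\varepsilon_n$ times an exponential in $n$. So $b$ is smooth, vanishes to infinite order at $t=0$, and is uniformly small.

Take a collar $\Sigma\times[0,L]$ in $\Omega$, where $L=4j_0^3$, and give it the metric

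$$(1+b)^{1/23}\big(dx^2+(1+b)^{-1}dt^2\big).$$

Extend this metric smoothly to $\Omega$ in any way. Let $\mathcal E$ be the Dirichlet form of $\Omega$. In the collar it has the expression

$$\int\big(\nabla_xu\cdot\nabla_xv+(1+b)\,\partial_tu\,\partial_tv\big)\,dx\,dt.$$

## 3. Symmetric waves have two nodal domains

Up to a change of variables, there are only finitely many functions $Z_k$. For a nonempty set $S\subset\{1,\dots,6\}$ and $\theta=(\theta^r)_{r\in S}\in W^S$, let

$$\Phi_g(\theta)=\sum_{r\in S}\theta^r_{\ell_r(g)},\qquad F_{S,\beta}(\theta)=\sum_{g\in G}\cos(\beta+\Phi_g(\theta)).$$

Suppose that $Z_k\ne0$ and let $S=\{r:k_r\ne0\}$. For $r\in S$, the map $x_r\mapsto(k_r\cdot R^ax_r)_{a}$ sends $W\cap\mathbf Z^5$ into itself. Its kernel is a proper rational $R$-invariant subspace of $W$. It is therefore zero, because the fifth cyclotomic polynomial is irreducible. So the map is invertible, and its inverse has norm at most $C|k|^3$.

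We have $e^{ik\cdot gx}=\rho(g)e^{ik\cdot R_gx}$, where $\rho$ is a character of $G$. We can write $\rho(g)=\exp\big(\frac{2\pi i}5\sum_{r\in S}n_r\ell_r(g)\big)$ with integers $n_r$. This is clear if $|S|\ge2$. If $S=\{r\}$, it holds because $Z_k\ne0$ forces $\rho=1$ on $\ker\ell_r$. Put

$$\theta^r_a=k_r\cdot R^ax_r+2\pi n_ra/5,\qquad r\in S,\quad a=-2,\dots,2,$$

and keep the variables $x_r$, $r\notin S$. In these affine coordinates on the universal cover,

$$\operatorname{Re}(e^{i\beta}Z_k)=F_{S,\beta}(\theta).\tag{3}$$

LEMMA 1. *For all $S$ and $\beta$, the set $\{F_{S,\beta}>0\}\subset W^S$ is connected.*

*Proof. Step* 1. We first treat $f(\theta)=\sum_a\cos\psi_a$ on $W$, where $\psi_a=\beta+\theta_a$. This covers the case $|S|=1$.

By periodicity, each component of $\{f>0\}$ contains a local maximum. At such a point all $\sin\psi_a$ are equal, so $\cos\psi_a=\pm h$ for some $h>0$. Suppose that $\cos\psi_a=-h$ for some $a$. The second derivative of $f$ along the vector with entry $4$ at $a$ and $-1$ elsewhere is then at least $12h$, which is impossible. So all $\psi_a$ are congruent modulo $2\pi$ to one number $\gamma\in(-\pi/2,\pi/2)$. Call any point with this property a *peak with angle $\gamma$*. The angles which occur form an arithmetic progression with difference $2\pi/5$.

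Peaks with the same angle differ by sums of vectors $2\pi(e_a-e_{a'})$. If we move from a peak by $s(e_a-e_{a'})$, then

$$f=(3+2\cos s)\cos\gamma>0.$$

So these peaks lie in one component. Next, move from a peak with $\gamma\ge0$ by $s(4,-1,-1,-1,-1)$, where $0\le s\le2\pi/5$. Then

$$f=(4\cos s+\cos4s)\cos\gamma+(4\sin s-\sin4s)\sin\gamma>0,$$

because $4\cos(2\pi/5)>1$ and $|\sin 4s|\le4\sin s$. We arrive at a peak with angle $\gamma-2\pi/5$. In the same way, a peak with $\gamma\le0$ is joined to one with angle $\gamma+2\pi/5$. Hence all peaks lie in one component.

*Step* 2. Let $|S|\ge2$ and $F=F_{S,\beta}$. Fix $r\in S$, write $\theta$ for $\theta^r$, and write $y$ for the other variables. Then

$$F(\theta,y)=\operatorname{Re}\sum_aA_a(y)e^{i(\beta+\theta_a)},\qquad A_a(0)=5.$$

Here $A_0(y)=\sum_ae^{i\psi_a}$, where $y\mapsto\psi$ is a linear map onto $W$. Five unit vectors with sum zero are not collinear. Hence, at a zero of $\sum_ae^{i\psi_a}$, its differential on $\mathbf R^5$ has rank two. The differential annihilates $(1,\dots,1)$, so it has rank two on $W$ as well. Thus $\{A_0=0\}$ is a closed submanifold of codimension two. It follows that the open set $Y$, where not all $A_a$ vanish, is connected.

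Let $U$ be a component of $\{F>0\}$. Its projection to the $y$ variables is an open subset of $Y$. We show that it is also closed in $Y$. Suppose that $y_m$ belong to the projection and $y_m\to y\in Y$. The functions $f_m=F(\cdot,y_m)$ are Laplace eigenfunctions on $T_0$ with eigenvalue $4/5$, and they converge uniformly to a nonzero eigenfunction $f$. The slice of $U$ at $y_m$ covers a nodal domain $U_m\subset T_0$ of $f_m$. By the Faber–Krahn inequality, the volumes of the $U_m$ are bounded below. The volume of $\{|f|\le2\eta\}$ tends to zero with $\eta$. So there is $\eta>0$ such that, for large $m$, $U$ contains a point $(\theta_m,y_m)$ with $F>\eta$. By uniform continuity, the segment from this point to $(\theta_m,y)$ lies in $U$ when $m$ is large.

Therefore $U$ projects onto $Y$, and in particular it meets the slice $y=0$. The positive set of that slice is connected, by Step 1. So there is only one component $U$. □

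Since $-F_{S,\beta}=F_{S,\beta+\pi}$, the lemma and (3) show that every symmetric wave has exactly two nodal domains.

*Proof of Theorem* 2. We claim that the $R_g$-invariant polynomials of degrees $2$, $4$ and $6$ separate classes. The complexification of $W^6$ contains each nontrivial character $\alpha$ of $G$ once. Let $z_\alpha$ be the corresponding coordinates, and write the dual group additively. The characters belonging to one factor $W$ are the nonzero points of a line. For $k\in\Gamma$ and $\alpha$ on the $r$th line, $z_\alpha(k)\ne0$ if and only if $k_r\ne0$, by the invertibility noted above.

Suppose that $k,k'\in\Gamma\setminus\{0\}$ are not separated. The invariants $z_\alpha z_{-\alpha}$ show that their nonzero coordinates lie on the same lines. On these lines put $v_\alpha=z_\alpha(k')/z_\alpha(k)$; then $v_\alpha v_{-\alpha}=1$. Consider the numbers $v_\alpha v_{\alpha'}v_{\alpha''}$ with $\alpha+\alpha'+\alpha''=0$. The invariants of degree six show that the product of any two of them, equal or not, is $1$. So they have a common value $\pm1$. After replacing $k'$ by $-k'$ if necessary, the value is $1$. Then $v_{\alpha+\alpha'}=v_\alpha v_{\alpha'}$ whenever all three are defined. Thus $v$ is a homomorphism on each line, and its values on two lines determine those on all others. Hence $v$ extends to a character of the dual group. This means that $k'=R_gk$ for some $g$, which proves the claim.

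Let $a_\nu$ run over real bases of the invariants of degrees $2,4,6$, and put $a(\xi)=|\xi|^6+\sum\tau_\nu a_\nu(\xi)$. Choose $\tau$ small and outside a countable union of hyperplanes, so that $a$ takes distinct nonzero values on distinct classes. The operator $a(-i\nabla)$ is real, elliptic and self-adjoint, and it descends to $\Sigma$. Its eigenspaces are the constants and the spaces $E_O$. □

## 4. The nodal count is stable

The eigenfunctions of $\Lambda$ will be only close to symmetric waves, so we need a quantitative form of Lemma 1. A few phases $\beta$ have to be avoided, since $F_{S,\beta}$ can have zeros of order three.

LEMMA 2. *There are a nonempty finite set $B\subset\mathbf R/2\pi\mathbf Z$ and constants $c_0,C_0>0$ with the following property. Suppose that $d=\operatorname{dist}(\beta,B)>0$, that $\varphi$ is a function on $W^S\times\mathbf R^m$ which is periodic with respect to some lattice, and that*

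$$\|\varphi-F_{S,\beta}\|_{C^2}\le\eta:=c_0d^{C_0}.$$

*Then $\{\varphi>0\}$ and $\{\varphi<0\}$ are nonempty and connected.*

*Proof.* We will take $B$ invariant under translation by $\pi$, so it suffices to consider $\{\varphi>0\}$. We may also fix $S$.

The function $F=F_{S,\beta}$ is a polynomial on the real algebraic torus $T_0^S$, so it has finitely many critical values. Its least positive critical value is a positive semialgebraic function of $e^{i\beta}$. Such a function is continuous outside a finite set, and is bounded below by a constant times a power of the distance to that set (Bochnak, Coste and Roy (1998), Chapter 2). So we can choose $B$, $c_0$ and $C_0\ge1$ in such a way that $F$ has no critical value in $(0,\eta]$. We also include in $B$ the solutions of $\cos25\beta=0$.

The upward gradient flow of $F$ preserves $\{F>\eta\}$ and carries every compact subset of $\{F>0\}$ into it in finite time. By Lemma 1, $\{F>\eta\}$ is connected. Note that $\varphi>0$ on this set.

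Each component of $\{\varphi>0\}$ contains a local maximum of $\varphi$. It remains to show that $F>\eta$ at that point. If not, then $|F|\le\eta$ there. The Hessian of $F$ is at most $C\eta$ times the identity, and its trace is $-\frac45|S|F$. So the Hessian has norm at most $C\eta$. It is the quadratic form $-\sum_g\cos(\beta+\Phi_g)\,d\Phi_g^2$.

The distinct forms $\Phi_g^2$ are linearly independent. Indeed, if $\sum c_ax_a^2=0$ on $W$, then $c_a+c_{a'}=0$ for $a\ne a'$, and so all $c_a=0$. This settles $|S|=1$. If $|S|\ge2$, restrict a relation to two factors to get $\sum c_{aa'}(x_a+y_{a'})^2=0$ on $W^2$. By the first case, the matrix $(c_{aa'})$ has zero row and column sums. It also vanishes as a bilinear form on $W\times W$, so it is zero.

It follows that $|\cos(\beta+\Phi_g)|\le C\eta$ for all $g$. Since $\sum_g\Phi_g=0$, we get $|\cos25\beta|\le C\eta$, and so $d\le C\eta$. This is false if $c_0$ is small. □

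## 5. The layers separate the symmetric waves

Define the *level* of $M>0$ to be $j(M)=\max(j_0,\lceil\log_2M\rceil)$. When working at level $j$ we put $\varepsilon=\varepsilon_j$, and we write $X\lesssim\varepsilon^a$ if $|X|\le\varepsilon^{a-o(1)}$. Here $o(1)\to0$ as $j\to\infty$, uniformly in $j_0\le j$ and in all other data. This notation absorbs factors $2^{Cj}$, and it is unaffected by changing $j$ by a bounded amount. A quantity is *negligible* if it is $\lesssim\varepsilon^{10}$. By (2),

$$b\lesssim\varepsilon\quad\text{for }t\le t_j:=2^{2+\sqrt j-j}.\tag{4}$$

Fix an eigenvalue $\mu>0$ of $D$, and let $j=j(\mu)$ and $I=\{n\ge j_0:n\ge j-\sqrt j\}$. Write the sum of the layers with $n\in I$ as $b_1+b_2$, where $b_1$ contains the terms with $Q_n$ and $b_2$ those with $p_n$. Then $b_1\lesssim\varepsilon$ and $b_2\lesssim\varepsilon^{5/2}$.

For $f\in E_\mu$, let $v_f=e^{-\mu t}f$. Let $y_f$ be the decaying solution on the flat cylinder $\Sigma\times[0,\infty)$ of

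$$\Delta y_f=-\partial_t(b_1\partial_tv_f),\qquad y_f|_{t=0}=0.$$

Define two symmetric forms on $E_\mu$, which we also regard as operators:

$$H(f,f')=\int b_1\,\partial_tv_f\,\partial_ty_{f'}=-\int\nabla y_f\cdot\nabla y_{f'},\qquad P(f,f')=\int b_2\,\partial_tv_f\,\partial_tv_{f'}.$$

Clearly $\|P\|\lesssim\varepsilon^{5/2}$. Let $P_O$ be the restriction of the form $P$ to $E_O$.

LEMMA 3. *The parameters in* (2) *can be chosen so that the following hold for every $\mu$.*

(i) *$H$ acts on each $E_O\subset E_\mu$ as a scalar $h(O)$, and $|h(O)-h(O')|\ge2^{-Cj}\varepsilon^2$ for $O\ne O'$.*

(ii) *The two eigenvalues of $P_O$ differ by at least $2^{-Cj}\varepsilon^{5/2}$. Its eigenvectors are multiples of functions $\operatorname{Re}(e^{i\beta}Z_{k_O})$ with $\operatorname{dist}(\beta,B)\ge2^{-Cj}$.*

*Proof. Step* 1. We compute $H$ by Fourier series on $T$. Frequencies $k,k'$ of length $\mu$ can interact only if $k'-k=Q+Q'$, where $Q,Q'$ are frequencies of $b_1$. These lie in $N_{\min I}\Gamma$, whose nonzero vectors are longer than $2\mu$. So $k=k'$ and $Q'=-Q$, and $Q,Q'$ come from the same layer. Hence $H$ is diagonal, with entries

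$$h(O(k))=-\frac14\sum_{n\in I}s_n\varepsilon_n^2\,\Psi_n(k),\qquad \Psi_n(k)=\sum_{Q\in O(Q_n)}\int_0^\infty\frac{d\nu_n(\lambda)}{|k+Q|^2+\lambda}.$$

Here $\nu_n$ is the spectral measure of the function $\xi_n=\frac{d}{dt}\big(\mu\chi(2^nt)e^{-\mu t}\big)$ for the operator $-d^2/dt^2$ on the half-line with the Dirichlet condition.

*Step* 2. We show that if $k,k'$ have length $\mu$ and lie in different classes, then

$$|\Psi_j(k)-\Psi_j(k')|\ge2^{-Cj}.\tag{5}$$

Put $N=N_j$ and $Y=|Q_j|^2+\mu^2$. For $Q=Nq$ we have $|k+Q|^2=Y+2Nk\cdot q$. Expand in powers of $k\cdot q$. The odd powers cancel, and

$$\Psi_j(k)=\sum_{s\ge0}m_s\pi_s(k),\qquad \pi_s(k)=\sum_{q\in O(q_j)}(k\cdot q)^{2s},\qquad m_s=\int\frac{(2N)^{2s}\,d\nu_j(\lambda)}{(Y+\lambda)^{2s+1}}.$$

Suppose that $\pi_s(k)=\pi_s(k')$ for all $s\le25$. By Newton's identities, the $25$ numbers $(k\cdot R_gq_j)^2$ are then a permutation of those for $k'$. So $(k'\pm R_g^{-1}k)\cdot q_j=0$ for some $g$ and some sign, contrary to (1).

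Let $s\le25$ be the first index at which the sums differ. They differ by at least $5^{-50}$. We have $m_{s'+1}\le4N^{-2}m_{s'}$ for every $s'$, and $|k\cdot q|,|k'\cdot q|\le X:=2^{50j}$. So all later terms together contribute at most $CX^{52}N^{-2}m_s\le\frac125^{-50}m_s$ to the difference. Finally, $1/2<\mu\le2^j$. Hence $\nu_j$ has mass $\|\xi_j\|^2\ge c$ and mean $\|\xi_j'\|^2/\|\xi_j\|^2\le C4^j$. Jensen's inequality gives $m_s\ge2^{-Cj}$, and (5) follows.

*Step* 3. Let $k=k_O$. For $f=\operatorname{Re}(cZ_k)$ we have $\|f\|^2=\frac12|c|^2\|Z_k\|^2$, and

$$P(f,f)=P_0|c|^2+\operatorname{Re}(c^2\zeta),\qquad\zeta=\frac{\mu^2}2\sum_{n\in I}a_n\int_\Sigma p_nZ_k^2,$$

where $P_0$ is real and $a_n=\varepsilon_n^{5/2}\int\chi(2^nt)e^{-2\mu t}dt$. So the eigenvalues of $P_O$ differ by at least a constant times $|\zeta|$, and the phases $\beta$ of its eigenvectors satisfy $e^{2i\beta}\zeta\in\mathbf R$.

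Let $a=\max_{n\in I}a_n$. Then $a\ge a_j\ge c2^{-j}\varepsilon^{5/2}$ and $\sum_{n\in I}a_n\le Cja$. Since $Z_k^2$ has at most $625$ frequencies, $|\zeta|\le Cj\mu^2a$. Therefore (ii) holds if, for some fixed constant $K$,

$$\operatorname{dist}\Big(\zeta,\ \bigcup_{\beta\in B}e^{-2i\beta}\mathbf R\Big)\ge2^{-Kj}\mu^2a.\tag{6}$$

*Step* 4. Choose all parameters independently, with $s_n$ uniform in $[1,2]$ and $z_{n,O}$ uniform in the unit disc. By (5), after conditioning on everything but $s_j$, the probability that $|h(O)-h(O')|<2^{-Kj}\varepsilon^2$ is at most $2^{(C-K)j}$.

A sum of two vectors of length $\mu$ has length $2\mu$ only if they are equal. So the part of $Z_k^2$ with frequencies of length $2\mu$ is a positive integer multiple of $Z_{2k}$, and it is nonzero. The class $O(2k)$ occurs in $p_n$ for every $n\in I$. Take $n$ with $a_n=a$ and condition on everything but $z_{n,O(2k)}$. Then $\zeta$ is uniform in a disc of radius at least $c\mu^2a$. So (6) fails with probability at most $C2^{-Kj}$.

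There are at most $2^{Cj}$ classes and pairs of classes at level $j$. If $K$ is large, the sum of all these probabilities is less than one. □

We fix such a choice of parameters for the rest of the paper.

## 6. Every eigenfunction is close to a symmetric wave

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Sigma)$. Put $\|f\|_*^2=\langle Df,f\rangle$ and $\|v\|_{\mathcal E}^2=\mathcal E(v,v)$. Let $\kappa(t)$ be a translate of a fixed smooth cutoff, equal to $1$ for $t\le L-1$ and to $0$ near $L$. For smooth $f$ with mean zero, let $w_f=\kappa e^{-tD}f$, extended by zero to $\Omega$.

LEMMA 4. *Suppose that all frequencies of $f$ have length at least $M\ge1/2$. Then, at level $j=j(M)$,*

$$|\mathcal E(w_f,v)-\langle Df,v\rangle|\lesssim\varepsilon\,\|f\|_*\|v\|_{\mathcal E}\qquad\text{for all }v\in H^1(\Omega).$$

*Proof.* By Green's formula for the flat Laplacian, the difference equals

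$$\int b\,\partial_tw_f\,\partial_tv-\int v\,\Delta w_f.$$

For $t\le t_j$, the first integral is bounded using (4). For $t\ge t_j$, we have $b=0$ if $j=j_0$. If $j>j_0$ then $M>2^{j-1}$, and the $L^2$ norm of $\nabla w_f$ over $t\geq t_j$ is at most $Ce^{-Mt_j}\|f\|_*\le C\exp(-2^{\sqrt j})\|f\|_*$.

The function $\Delta w_f$ is supported in $L-1\le t\le L$ and has $L^2$ norm at most $Ce^{-M(L-1)}\|f\|_*$. It has mean zero in $x$, so we may subtract from $v$ its mean in $x$ and apply Poincaré's inequality on $\Sigma$. Since $M(L-1)\ge j^3$, the second integral is a negligible multiple of $\|f\|_*\|v\|_{\mathcal E}$. □

LEMMA 5. *Let $\Lambda\varphi=\sigma\varphi$, with $\sigma>0$ and $\|\varphi\|=1$. Then there are a class $O$ and a unit eigenvector $f_0$ of $P_O$ such that, at level $j(|k_O|)$,*

$$\|\varphi-f_0\|_{C^2(\Sigma)}\lesssim\varepsilon^{1/2}.$$

*Proof.* The function $\varphi$ has mean zero. Its harmonic extension $u$ satisfies $\mathcal E(u,v)=\sigma\langle\varphi,v\rangle$ for all $v$, and $\|u\|^2_{\mathcal E}=\sigma$.

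*Step* 1. We begin at level $j(\sigma)$ and show that the low frequencies of $\varphi$ are small. For large $j_0$, the constant in Lemma 4 is at most $1/20$ for every $M$. Taking $v=w_f$ gives $\|w_f\|_{\mathcal E}\le1.05\|f\|_*$. Taking $f=\varphi$ and $v=u$ gives $\|\varphi\|_*\le1.05\sqrt\sigma$, and in particular $\sigma>1/4$.

Write $\varphi=\varphi_-+\varphi_+$, where $\varphi_-$ contains the frequencies of length less than $\sigma/2$. Put $w_\pm=w_{\varphi_\pm}$ and $x=\sqrt\sigma\|\varphi_-\|$, so that $\|w_-\|_{\mathcal E}\le\frac34x$. By Lemma 4, there is $\delta\lesssim\varepsilon$ such that $|\mathcal E(w_+,v)|\le\delta\|v\|_{\mathcal E}$ whenever $v$ has trace $\varphi_-$. For $v=u-w_+$ this gives $\|v\|^2_{\mathcal E}\le x^2+\delta\|v\|_{\mathcal E}$, and so $\|v\|_{\mathcal E}\le x+\delta$. Hence

$$x^2=\mathcal E(u,w_-)=\mathcal E(v,w_-)+\mathcal E(w_+,w_-)\le\tfrac34x(x+2\delta).$$

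Thus $x\le6\delta$, and $\|\varphi_-\|_{C^2}\lesssim\varepsilon$.

*Step* 2. Let $e$ be a unit eigenfunction of $D$ with eigenvalue $m\ge\sigma/2$. Lemma 4 with $f=e$ and $v=u$ gives

$$|\sigma-m|\,|\langle\varphi,e\rangle|\le\sqrt{m\sigma}\ \varepsilon_{j(m)}^{1-o(1)}.$$

The sum of the right-hand sides over an orthonormal family of such $e$ is $\lesssim\varepsilon$, even with any fixed power of $m$ as a weight. So $|\sigma-\mu|\lesssim\varepsilon$ for some eigenvalue $\mu>0$ of $D$. Any other eigenvalue $m$ satisfies $|m-\mu|\ge1/(5(m+\mu))$. Let $f$ be the projection of $\varphi$ to $E_\mu$. It follows that

$$\|\varphi-f\|_{C^2}\lesssim\varepsilon.\tag{7}$$

From now on we work at level $j(\mu)$. Lemma 4 with $v=u-w_f$ gives $\|v\|_{\mathcal E}^2\le\sigma\|\varphi-f\|^2+\delta'\|v\|_{\mathcal E}$, where $\delta'\lesssim\varepsilon$. Therefore

$$\|u-w_f\|_{\mathcal E}\lesssim\varepsilon.\tag{8}$$

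*Step* 3. We show that

$$\|(\sigma-\mu)f-Hf-Pf\|\lesssim\varepsilon^3.\tag{9}$$

Let $e\in E_\mu$ be a unit vector. We need two observations.

First, $\nabla v_e$ and $\nabla v_f$ are negligible on the layers with $n\notin I$. Indeed, such layers exist only if $j>j_0$, and on them $\mu t\ge2^{\sqrt j-1}$.

Second, $\|\nabla y_e\|_{L^2}\le\|b_1\partial_tv_e\|_{L^2}\lesssim\varepsilon$. The part of $y_e$ due to the $n$th layer has frequencies of length at least $N_n/4$, and its source lies in $2^{-n}\le t\le t_j/2$. Hence $\partial_ty_e|_{t=0}$ is negligible, and so are $y_e$ and $\nabla y_e$ in $L^2(\{t\ge t_j\})$.

Now test the equation of $u$ against $\kappa(v_e+y_e)$, whose trace is $e$. The cutoff gives negligible errors, as in Lemma 4. Up to negligible terms, Green's formula yields

$$\mathcal E(u,\kappa v_e)=\mu\langle f,e\rangle+\int(b_1+b_2)\,\partial_tu\,\partial_tv_e,$$

$$\mathcal E(u,\kappa y_e)=-\int b_1\,\partial_tu\,\partial_tv_e+\int b\,\partial_tu\,\partial_ty_e.$$

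Adding these, we get with negligible error

$$(\sigma-\mu)\langle f,e\rangle=\int b_2\,\partial_tu\,\partial_tv_e+\int b\,\partial_tu\,\partial_ty_e.$$

Replace $u$ by $v_f$ on the right. By (4), (8) and the second observation, the errors are $\lesssim\varepsilon^{7/2}$ and $\lesssim\varepsilon^3$. Then replace $b$ by $b_1$ in the last integral. By the first observation, the error is $\lesssim\varepsilon^{7/2}$. What remains is $P(f,e)+H(f,e)$, and (9) follows.

*Step* 4. Since $\|P\|\lesssim\varepsilon^{5/2}$, it follows from (9) that $|\sigma-\mu-h(O)|\lesssim\varepsilon^{5/2}$ for some class $O$. Let $f_O$ be the projection of $f$ to $E_O$. By Lemma 3(i), $\|f-f_O\|\lesssim\varepsilon^{1/2}$. Projecting (9) to $E_O$, we obtain

$$\|(\sigma-\mu-h(O))f_O-P_Of_O\|\lesssim\varepsilon^3.$$

By Lemma 3(ii), $\|f_O-f_0\|\lesssim\varepsilon^{1/2}$ for a unit eigenvector $f_0$ of $P_O$. The $C^2$ and $L^2$ norms on $E_\mu$ differ by a factor at most $2^{Cj}$, so the lemma follows from (7). □

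*Proof of Theorem* 1. Let $\varphi$ and $f_0$ be as in Lemma 5. By Lemma 3(ii), $f_0=A\operatorname{Re}(e^{i\beta}Z_{k_O})$, where $c\le A\le C$ and $d=\operatorname{dist}(\beta,B)\ge2^{-Cj}$. Lift $\varphi$ to the universal cover and pass to the coordinates of (3). This changes $C^2$ norms by a factor at most $2^{Cj}$, so

$$\|\varphi/A-F_{S,\beta}\|_{C^2}\le e^{-(1/2-o(1))j^2}.$$

If $j_0$ is large, this is less than $c_0d^{C_0}$ for every $j\ge j_0$. By Lemma 2, the sets $\{\varphi>0\}$ and $\{\varphi<0\}$ are nonempty and connected in the universal cover, and hence in $\Sigma$.

Finally, the unit eigenvectors of the forms $P_O$ constitute, up to sign, an orthonormal system. Every unit eigenfunction with $\sigma>0$ lies within $1/10$ of one of them. So the unit sphere of each eigenspace of $\Lambda$ is disconnected, and the eigenspace is one-dimensional. □
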